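\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Lagrange structure and local quantization]
{Lagrange structure, causality\\ and the existence of a local quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a criterion for classical field equations, variational or not, to be the classical limit of a perturbative local quantum field theory. The equations are translation invariant, have no gauge symmetry and live in Minkowski space of dimension at least four. Their linear part is subject to an explicit condition, which holds for fields of every mass and integer spin in four dimensions and for chiral forms in higher dimensions. We prove that a local quantization exists if and only if the equations have a Lagrange anchor. The anchor is then determined by its free limit, is integrable, and becomes constant after a local change of fields. The quantization is constructed to all orders in $\hbar$, with ultraviolet renormalization. For gauge systems we prove the corresponding Darboux theorem for the total BRST charge.
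\end{abstract}
\maketitle

\section{Introduction}

A classical field theory is a system of differential equations, and several important systems have no action in their natural variables. Self-dual forms and the field strengths of massless particles are the standard examples. The question of what quantization really requires from equations of motion goes back to Wigner \cite{Wig} and Feynman \cite{Dy}. In mechanics, Hojman and Shepley \cite{HS} showed that a nondegenerate bracket with commuting coordinates forces second-order equations to be variational. In field theory the natural requirement is commutativity at spacelike separation, and the examples just named show that the answer must be different.

Kazinski, Lyakhovich and Sharapov \cite{KazLS} proposed that the correct substitute for an action is a \emph{Lagrange structure}. Its main component, the \emph{Lagrange anchor}, is a differential operator $V$ such that $JV$ is symmetric on shell, where $J$ is the linearization of the equations. They used it to write a formal path integral, see also \cite{LS}. For ordinary differential equations, integrable Lagrange structures correspond to weak Poisson brackets \cite{KLS3}. For fields, Sharapov passed from a Lagrange structure to a Peierls bracket \cite{Sh1} and, under a homogeneity assumption, to a local weak Poisson bracket \cite{Sh2}, with a view to deformation quantization.

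These results leave open both halves of the basic question. The first is whether a Lagrange structure is \emph{sufficient} for quantization. The path integral has to be renormalized, and Kontsevich's theorem does not apply to fields. The difficulty is real: in two dimensions the quantization of local brackets is an obstruction problem \cite{BN}, in which a two-loop anomaly has recently been found \cite{FCF}. The second half is whether a Lagrange structure is \emph{necessary}, or whether a still weaker structure would do.

We settle both halves in perturbation theory, in dimension $n\geq4$, for equations without gauge symmetry whose free limit is admissible in the sense of Sec.~\ref{free}. Admissible free limits include all covariant massive fields, massless field strengths of all integer helicities for $n=4$, and chiral forms. Theorem \ref{main} states that such equations have a local quantization if and only if they have a Lagrange anchor. It also lists all these equations. Up to a local change of fields they are
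$$
J_0\phi+V_0^\ast\,\frac{\delta S}{\delta\phi}=0\,,
$$
where $J_0$ and $V_0$ are the free equations and the free anchor, and $S$ is an arbitrary local functional. Equations of this form were introduced in \cite{KLS1,KLS4}, under the name of proper deformations, as one particular way to switch on an interaction. We show that there is no other quantizable way. For gauge systems, Theorem \ref{gauge} gives the same normal form for the total BRST charge.

The main step is the passage from causality to the normal form. Causality of the commutator, to first order in $\hbar$, makes the interaction vertex crossing symmetric at generic momenta. Dividing the vertex by the free anchor gives a candidate for $S$, which could be singular where the anchor degenerates. A Hartogs-type theorem on the variety of on-shell momenta removes the singularities. Neither the Jacobi identity nor integrability of the anchor is assumed.

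Several of our tools have a history. Recovering an interaction from locality is the theme of Steinmann's work on the massive scalar field \cite{St}. Rings of on-shell momenta describe local operators in \cite{HLMM}, and Hartogs extension is applied to contact amplitudes in \cite{Su}. Automatic integrability is related to Gessler's vanishing theorem for determined systems \cite{Ge}. Once the normal form is known, we quantize it by the Epstein--Glaser method \cite{EG,DF}, after a doubling of fields in the spirit of \cite{LS} and \cite{Sen}.

All results concern formal power series. We construct local algebras of fields and make no claim about convergence, an interacting vacuum or gauge anomalies.

Sec.~2 contains the definitions and the main theorem. Its proof occupies Secs.~3--5, and the last of these ends with examples. Gauge systems are treated in Sec.~6. Appendix A states the result on renormalization that we quote.

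\section{Field equations and their quantization}

\subsection{Field equations}
Let $M$ be Minkowski space of dimension $n\geq4$ and let $\phi:M\to\mathbb R^N$ be a bosonic field. A \emph{local function} is a formal series $\sum_r b_r$, where $b_r$ is a homogeneous polynomial of degree $r$ in $\phi$ and its derivatives, with constant real coefficients. A \emph{local operator} is a series $\sum_r\Lambda_r$ of matrix differential operators, the coefficients of $\Lambda_r$ being local functions of degree $r$. The star denotes the formal transpose. An operator with constant coefficients is identified with its symbol by $\Lambda e^{kx}=\Lambda(k)e^{kx}$, $k\in\mathbb C^n$, so that $\Lambda^\ast(k)=\Lambda(-k)^{\mathsf T}$.

A \emph{system} is a column $T=J_0\phi+O(\phi^2)$ of $N'$ local functions. Its linearization is a local operator $J=J_0+O(\phi)$. We write $b\approx0$ if $b=\Lambda T$ for some local operator $\Lambda$; for operators the sign $\approx$ applies to each coefficient. The system is \emph{consistent} if the lowest-degree term of every $b\approx0$ has the form $\Lambda J_0\phi$. This says that the interaction creates no new integrability conditions.

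A \emph{solution} is a smooth field $\phi:M\to\mathfrak n^N$ with $T(\phi)=0$, where $\mathfrak n$ is the maximal ideal of any finite-dimensional commutative local algebra $\mathfrak a=\mathbb C\oplus\mathfrak n$. All our series terminate on such fields.

The systems $T$ and $\widetilde T$ are \emph{equivalent} if
\begin{equation}\label{equiv}
\widetilde T(\phi)=\Lambda\,T(\Psi(\phi))\,,\qquad\Lambda=1+O(\phi)\,,\qquad\Psi=\phi+O(\phi^2)\,,
\end{equation}
with $\Lambda$ and $\Psi$ local. Equivalence preserves consistency.

\subsection{The free limit}\label{free}
We assume that the linear equations describe finitely many masses. That is, there is a constant-coefficient operator $K$ with
$$
KJ_0=P\,,\qquad P=\prod_j(\Box+\mu_j^2)\,,
$$
where the $\mu_j\geq0$ are distinct. We also fix a \emph{free anchor}, a real constant-coefficient operator $V_0$ with $J_0V_0=V_0^\ast J_0^\ast$. Put $W=KV_0^\ast$. Then $WJ_0^\ast=KJ_0V_0=PV_0$, and multiplication by $K^\ast$ gives $W=V_0K^\ast$. Thus
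\begin{equation}\label{W}
W=W^\ast\,,\qquad WJ_0^\ast=PV_0\,,\qquad J_0W=PV_0^\ast\,.
\end{equation}
The last relation determines $W$ independently of $K$. Let $G^+$ and $G^-$ be the retarded and advanced Green functions of $P$. The \emph{free commutator} is
$$
\pi_0=W(G^--G^+)\,.
$$
Every translation-invariant local commutator for the linear equations has this form (Remark \ref{freecomm}). So fixing $V_0$ amounts to choosing the free quantum field.

The complex mass shell $X=\{P(k)=0\}\subset\mathbb C^n$ is a disjoint union of irreducible quadrics, smooth outside the origin. Put
$$
A=\mathbb C[k]\,,\qquad R=A/(P)\,,\qquad L=A^N/A^{N'}J_0\,,
$$
where the elements of $A^N$ and $A^{N'}$ are rows. The $R$-module $L$ consists of the linear local functions modulo the free equations. Its fibre at $k$ is dual to the space of polarizations $\ker J_0(k)$. Set
$$
\ell=\lfloor(2n-2)/3\rfloor\,.
$$
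The pair $(J_0,V_0)$ is called \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] The dimension of $\ker J_0(k)$ is locally constant on $X\setminus0$. Equivalently, $L$ is locally free over $R$ there.
\item[(A2)] We have $\operatorname{im}W(k)=\ker J_0(k)$ for all $k\in X\setminus Z$. Here $Z=-Z$ is an algebraic subset of $X$ of dimension at most $n-2$, which contains $0$ if $X$ does. If $n=4$, it contains no two-dimensional linear subspace.
\item[(A3)] The $A$-module $L$ has projective dimension at most $\ell$ at $k=0$.
\end{itemize}

Condition (A2) says that all polarizations are quantized. Condition (A3) bounds the length of the chain of identities among the free equations, and it is empty if all masses are positive. For determined systems, $N'=N$, the projective dimension is at most one everywhere, which implies (A1) and (A3). For Lorentz covariant pairs (A1) is automatic and one may take $Z\subset\{0\}$ in (A2), because $SO(n,\mathbb C)$ is transitive on each component of $X\setminus0$. A direct sum of admissible pairs is admissible.

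\subsection{Anchors, brackets and quantizations}
A \emph{Lagrange anchor} for $T$ is a local operator $V=V_0+O(\phi)$ such that
$$
JV\approx V^\ast J^\ast\,.
$$
Two anchors are \emph{equivalent} if $V-\widetilde V\approx CJ^\ast$ for a local operator $C=C^\ast$.

A \emph{bivector} is a series $\pi(\phi)=\pi_0+\sum_{r\geq1}\pi_r(\phi,\dots,\phi)$, where the $\pi_r$ are multilinear maps from smooth fields to $N\times N$ matrices of distributions on $M\times M$. We require translation covariance on solutions:
$$
\pi(\phi(\cdot+a))(x,y)=\pi(\phi)(x+a,y+a)\,.
$$
A bivector is a \emph{causal bracket} if, for every solution $\phi$, the kernel $\pi(\phi)$ is antisymmetric, vanishes for spacelike $x-y$, and satisfies $J\pi=0$. The Jacobi identity is not required.

An \emph{observable} is a finite sum $B=\sum_i\int h_ib_i\,d^nx$, with local functions $b_i$ and real test functions $h_i$. Its variational derivative is denoted by $B'$. A \emph{local quantization} of $T$ consists of a $\ast$-algebra $\mathcal A$ over $\mathbb C[\hbar]$ and a linear map $B\mapsto\hat B$ from observables to hermitian elements of $\mathcal A$. The algebra has no $\hbar$-torsion, is commutative modulo $\hbar$, and carries an action of translations for which the map is equivariant. Three conditions are imposed.
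\begin{itemize}
\item[(Q1)] \emph{Field equations.} For some $\Lambda=1+O(\phi)$, all observables $\int h\,\Lambda T\,d^nx$ are mapped into $\hbar\mathcal A$.
\item[(Q2)] \emph{Locality.} If $B$ and $C$ have spacelike separated supports, then $[\hat B,\hat C]=0$.
\item[(Q3)] \emph{Correspondence.} There is a bivector $\pi$ such that every solution $\phi$ admits a homomorphism $\mathrm{ev}_\phi:\mathcal A/\hbar\mathcal A\to\mathfrak a$ with
$$
\mathrm{ev}_\phi(\hat B)=B(\phi)\,,\qquad
\mathrm{ev}_\phi\Big(\frac{[\hat B,\hat C]}{i\hbar}\Big)=\langle B'(\phi),\pi(\phi)C'(\phi)\rangle\,.
$$
\end{itemize}

All three notions are invariant under (\ref{equiv}). Observables are composed with $\Psi$, while $\widetilde V=\Psi'^{-1}V\Lambda^\ast$ and $\widetilde\pi=\Psi'^{-1}\pi(\Psi'^{-1})^\ast$, where $\Psi'$ is the linearization of $\Psi$.

\subsection{The criterion}
Let $S=\int\mathcal L\,d^nx$, where $\mathcal L=O(\phi^3)$ is a local function. Write $S'$ for its Euler--Lagrange derivative and $S''$ for the linearization of $S'$. Define
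\begin{equation}\label{NF}
T^S=J_0\phi+V_0^\ast S'\,.
\end{equation}
Since $S''$ is symmetric, $V_0$ is an anchor for $T^S$.

The system $T^S$ is always consistent. Indeed, by (\ref{W}) any constant-coefficient row $a$ with $aJ_0=0$ satisfies $aV_0^\ast=0$, and so $aT^S=0$. Choose rows $a_\nu$ such that the $a_\nu J_0\phi$ form a basis of the linear consequences of the free equations. Then the $a_\nu T^S$ span all derivatives of $T^S$. The substitution $a_\nu J_0\phi\mapsto a_\nu T^S$, which fixes a complementary set of jet coordinates, preserves lowest-degree terms and maps the free ideal onto the interacting one.

\begin{thm}\label{main}
Let $T$ be a consistent system in dimension $n\geq4$, and let the pair $(J_0,V_0)$ be admissible. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ has a local quantization;
\item[(ii)] $T$ has a causal bracket;
\item[(iii)] $T$ has a Lagrange anchor;
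\item[(iv)] $T$ is equivalent to $T^S$ for some $S$.
\end{itemize}
In this case the anchor is unique up to equivalence, and its class is integrable. The quantization can be chosen so that its bivector is the Peierls bracket of the anchor and the equations $T^S=0$ hold exactly in $\mathcal A$.

If the free two-point function is positive, the fields in any bounded region are represented by formal series of operators on the Fock space of the free field. If $T$ and $V_0$ are Lorentz covariant, then $S$ can be chosen invariant and the quantization Poincar\'e covariant.
\end{thm}

We have just seen that (iv) implies (iii). The implication (i)$\Rightarrow$(ii) is also immediate. For linear $B$ and $C$, conditions (Q2) and (Q3) show that $\pi$ is antisymmetric and causal. If $\hat B\in\hbar\mathcal A$, then $[\hat B,\hat C]\in\hbar^2\mathcal A$, so (Q1) gives $\Lambda J\pi=0$ on solutions. The remaining implications (iii)$\Rightarrow$(ii), (ii)$\Rightarrow$(iv) and (iv)$\Rightarrow$(i) are proved in the next three sections.

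\section{Crossing from causality}

Admissibility is not used in this section.

\subsection{The Peierls bracket}
The following construction is due to Sharapov \cite{Sh1}. In our setting it has a short proof. On a field with nilpotent values, $KJ$ and $J^\ast K^\ast$ are nilpotent perturbations of $P$. They are therefore invertible on smooth functions with past compact, or future compact, support. We mark the two inverses by the subscripts $+$ and $-$.

\begin{proposition}\label{peierls}
Let $V$ be an anchor and put $E^\pm=(KJ)_\pm^{-1}KV^\ast$. Then the Peierls bracket $\pi=E^--E^+$ is a causal bracket. On solutions it depends only on the equivalence class of $V$.
\end{proposition}

\begin{proof}
On a solution,
$$
V^\ast=V^\ast J^\ast K^\ast(J^\ast K^\ast)_\pm^{-1}=JVK^\ast(J^\ast K^\ast)_\pm^{-1}\,.
$$
Hence $E^\pm=VK^\ast(J^\ast K^\ast)_\pm^{-1}$, which gives $JE^\pm=V^\ast$ and $(E^+)^\ast=E^-$. The Neumann series show that the $E^\pm$ are covariant and have retarded and advanced support. Adding $CJ^\ast$ to $V$ adds $C$ to both of them.
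\end{proof}

The equation $JE^\pm=V^\ast$ and the support determine $E^\pm$, so the construction commutes with (\ref{equiv}). For $T^S$ with the anchor $V_0$ we denote the bracket by $\pi^S$. In this case
\begin{equation}\label{ES}
E^\pm=(1+WG^\pm S'')^{-1}WG^\pm=WG^\pm(1+S''WG^\pm)^{-1}\,.
\end{equation}

\subsection{Causal kernels of definite momentum}
For $q\neq0$ the polynomials $P(p)$ and $P(p+q)$ are coprime, since their irreducible factors are quadrics with different centres.

\begin{lemma}\label{split}
Let $q\in\mathbb C^n\setminus0$, and let $\rho(x,y)=e^{qx}\sigma(x-y)$ be an antisymmetric kernel that vanishes for spacelike $x-y$. Suppose that $P\rho=-e^{qx}f(\partial)\pi_0$ for a polynomial matrix $f$. Then
\begin{equation}\label{cr}
f(p)W(p)=\big(f(-p-q)W(-p-q)\big)^{\mathsf T}
\end{equation}
whenever $P(p)=P(p+q)=0$. If $f=0$, then $\rho=0$.
\end{lemma}

\begin{proof}
Put $\sigma^\dagger(z)=e^{-qz}\sigma(-z)^{\mathsf T}$. This involution fixes $\delta$ and turns $\partial$ into $-\partial-q$. Antisymmetry means that $\sigma^\dagger=-\sigma$.

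A distribution supported in the closed light cone can be written as $\sigma^--\sigma^+$, with $\sigma^+$ supported in the forward half and $\sigma^-$ in the backward half \cite{EG}. Replacing $\sigma^\pm$ by $\frac12(\sigma^\pm+\sigma^{\mp\dagger})$, we may assume that $\sigma^{+\dagger}=\sigma^-$. By hypothesis, the distribution $P(\partial+q)\sigma^\pm+fWG^\pm$ is the same for both signs. It is therefore supported at the origin, and equals $a(\partial)\delta$ for a polynomial matrix $a$. Applying $P(\partial)$, we get
$$
P(\partial)P(\partial+q)\sigma^\pm=h(\partial)\delta\,,\qquad h=Pa-fW\,.
$$
The operator on the left commutes with $\dagger$, because $P$ is even. Hence $h(p)=h(-p-q)^{\mathsf T}$, and (\ref{cr}) follows.

If $f=0$, then $P(p)a(p)=P(p+q)a(-p-q)^{\mathsf T}$, so $a(p)=P(p+q)c(p)$. The distribution $\sigma^\pm-c(\partial)\delta$ is annihilated by the hyperbolic operator $P(\partial+q)$ and is supported in a half-cone. It vanishes, and thus $\sigma=0$.
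\end{proof}

\begin{rem}\label{freecomm}
Let $\sigma(x-y)$ be any real antisymmetric causal kernel with $J_0\sigma=0$. Split it as above, with $q=0$. Then $J_0\sigma^\pm=V_0^\ast\delta$ for some $V_0$, and by transposition $\sigma^\pm J_0^\ast=V_0\delta$. It follows that $J_0V_0=V_0^\ast J_0^\ast$ and $\sigma^\pm=WG^\pm$. So every free commutator comes from a free anchor.
\end{rem}

\subsection{Crossing symmetry}
Let
$$
X_m=\{(k_1,\dots,k_m)\in X^m\ :\ k_1+\dots+k_m=0\}\,,
$$
and put $k_I=\sum_{i\in I}k_i$. A point of $X_m$ is \emph{non-resonant} if $k_I\neq0$ for all nonempty $I\subset\{3,\dots,m\}$, and $P(k_I)\neq0$ for those with $|I|\geq2$.

For a homogeneous local function $F$ of degree $r$ we write $F(e_1,\dots,e_r)$ for its polarization on the plane waves $e_ie^{k_ix}$. This is the coefficient of $\epsilon_1\cdots\epsilon_r$ in $F(\sum\epsilon_ie_ie^{k_ix})$ at $x=0$. The momentum $k_i$ always accompanies $e_i$ and is suppressed.

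\begin{proposition}\label{crossing}
Let $m\geq3$ and $T=T^S+U+O(\phi^m)$, where $U$ is homogeneous of degree $m-1$. Put $F=KU$. If $T$ has a causal bracket, then at each non-resonant point of $X_m$
$$
\xi_1\cdot F(e_2,e_3,\dots,e_m)=\xi_2\cdot F(e_1,e_3,\dots,e_m)\,.
$$
Here $\xi_1,\xi_2\in\mathbb C^N$ are arbitrary, $e_1=W(k_1)\xi_1$, $e_2=W(k_2)\xi_2$, and $e_i\in\ker J_0(k_i)$ for $i\geq3$.
\end{proposition}

\begin{proof}
We use a multi-wave solution, as in \cite{RS}. Take $\mathfrak a=\mathbb C[\epsilon_3,\dots,\epsilon_m]/(\epsilon_i^2)$. By non-resonance, the equation $P\phi+WS'(\phi)=0$ can be solved recursively in the form
$$
\phi=\sum_{I\neq\emptyset}\epsilon^Ie_I\,e^{k_Ix}\,,\qquad e_{\{i\}}=e_i\,.
$$
Applying $J_0$ and using (\ref{W}), we get $PT^S(\phi)=0$. So the components of $T^S(\phi)$ with $|I|\geq2$ vanish. The others vanish by the choice of $e_i$. Since $\mathfrak n^{m-1}=0$, the field $\phi$ solves both $T^S$ and $T$. For the same reason
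$$
KJ=P+WS''+\epsilon_3\cdots\epsilon_m\,e^{qx}f(\partial)\,,\qquad q=k_3+\dots+k_m\,,
$$
where $f(p)e=F(e,e_3,\dots,e_m)$ and $e$ carries the momentum $p$.

Let $\pi$ be the causal bracket of $T$, and write $\pi(\phi)-\pi^S(\phi)=\rho=\sum\epsilon^I\rho_I$. Then $\rho_\emptyset=0$ and
$$
(P+WS'')\rho=-\epsilon_3\cdots\epsilon_m\,e^{qx}f(\partial)\pi_0\,.
$$
Translation by $a$ acts on $\phi$ as the automorphism $\epsilon_i\mapsto e^{k_ia}\epsilon_i$ of $\mathfrak a$. Covariance and multilinearity therefore give $\rho_I=e^{k_Ix}\sigma_I(x-y)$.

The coefficients of $S''$ lie in $\mathfrak n$. By induction on $|I|$, for every proper subset $I$ we obtain $P\rho_I=0$, and then $\rho_I=0$ by Lemma \ref{split}. The top component satisfies $P\rho_I=-e^{qx}f(\partial)\pi_0$. Now (\ref{cr}) with $p=k_2$ and $-p-q=k_1$ is the assertion.
\end{proof}

\section{The normal form from crossing}

From now on $(J_0,V_0)$ is admissible and $m\geq3$. Tensor products are over $\mathbb C$, and the topology is that of Zariski.

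\subsection{On-shell momenta}
Put $D_j=j(n-1)-n$.

\begin{lemma}\label{dim}
The variety $X_m$ has pure dimension $D_m$, and its defining equations are generically reduced. Under the projection to $(k_3,\dots,k_m)$, each of its components dominates a component of $X^{m-2}$. Moreover,
$$
\dim(X_m\cap Z^m)\leq D_m-2\,.
$$
\end{lemma}

\begin{proof}
Each component has dimension at least $D_m=(m-2)(n-1)+n-2$. Put $q=k_3+\dots+k_m$. The locus $q=0$ in $X_m$ has dimension at most $(m-2)(n-1)\leq D_m-2$, so it can be discarded. For $q\neq0$ the fibre of the projection is $\{p:P(p)=P(p+q)=0\}$. It is a union of sections of our quadrics by hyperplanes with normal $q$, and has dimension at most $n-2$. This proves the statements on dimension and dominance.

In a fibre, the momenta $k_1$ and $k_2$ are linearly dependent only on a set of dimension at most $1<n-2$. So at a general point they are independent and all $k_i\neq0$. At such a point the defining equations have independent differentials.

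For $m\geq4$ the last assertion holds because $Z^{m-2}$ has codimension at least two in $X^{m-2}$. Let $m=3$. Suppose that an $(n-2)$-dimensional component of $Z$ lies in two non-parallel hyperplanes. Then it is an affine subspace $p_0+E$ of a quadric $p^2=\mathrm{const}$, so $E$ is totally isotropic and orthogonal to $p_0$. This forces $n=4$ and $p_0\in E$, contrary to (A2).

Hence, for $q$ outside finitely many lines, the fibre meets $Z$ in dimension at most $n-3$. As $q=k_3\in Z$, these points form a set of dimension at most $2n-5=D_3-2$. The exceptional lines contribute at most $n-1\leq2n-5$.
\end{proof}

\begin{lemma}\label{inj}
For $r\geq2$, multiplication by $P(k_1+\dots+k_r)$ is injective on any tensor product of $r$ factors equal to $L$ or $R$.
\end{lemma}

\begin{proof}
By (A1) and (A3), $L$ is torsion-free over $R$, so it embeds in a free module. It remains to treat the reduced ring $R^{\otimes r}$. There the claim holds because, by coprimality, $P(k_1+\dots+k_r)$ does not vanish identically on any component of $X^r$.
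\end{proof}

The two lemmas show that the non-resonant points with all $k_i\notin Z$ form a dense open subset of $X_m$.

Let $Y\subset X_m$ be closed and irreducible, and let $z$ be the number of momenta that vanish identically on $Y$. Put $d=n-\ell$, so that $3d\geq n+2$ and $d\geq2$. Define
$$
\nu(Y)=zd+D_{m-z}-\dim Y\,.
$$

\begin{lemma}\label{nu}
We have $\nu(Y)\geq0$, with equality only if $Y$ is a component of $X_m$. If $Y\subset Z^m$, then $\nu(Y)\geq2$.
\end{lemma}

\begin{proof}
Regard $Y$ as a subset of $X_{m-z}$. For $m-z\geq3$ apply Lemma \ref{dim}. For $m-z=2$ we have $z\geq1$, $D_2=n-2$ and $\dim Y\leq n-1$; if $Y\subset Z^m$, then $\dim Y\leq n-2$. The case $m-z=1$ does not occur. For $z=m$ we get $\nu=md-n\geq2$.
\end{proof}

\subsection{A Hartogs theorem}
Let $\mathcal C$ be a bounded cochain complex of finitely generated free $A$-modules, and let $\mathcal C(k)$ be its fibre at $k$. Consider the condition
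\begin{itemize}
\item[(C)] $\mathcal C(k)$ is exact for $k\notin X$. It has no cohomology in degrees below $-1$ for $k\neq0$, and none in degrees below $-\ell$ for $k=0$.
\end{itemize}
Put $\mathcal C_m=\mathcal C^{\otimes m}/(k_1+\dots+k_m)$. This is a complex of free modules over a polynomial ring $A_m$ in $n(m-1)$ variables. For the facts on depth and local cohomology used below, see \cite{Ha}.

\begin{proposition}\label{van}
Assume (C), and let $\mathfrak p\subset A_m$ be the prime ideal of $Y\subset X_m$. Then the local hypercohomology $H^i_{\mathfrak p}((\mathcal C_m)_{\mathfrak p})$ vanishes for $i<\nu(Y)$. Consequently $H^i(\mathcal C_m)=0$ for $i<0$. If $\mathcal C(k)$ is exact for all $k\notin Z$, then $H^i(\mathcal C_m)=0$ for $i<2$.
\end{proposition}

\begin{proof}
The fibre of $\mathcal C_m$ is $\bigotimes_i\mathcal C(k_i)$. At a general point of $Y$ it has no cohomology below the degree $-e$, where $e=z\ell+m-z$. Passing to a minimal complex at this point, we see that $(\mathcal C_m)_{\mathfrak p}$ is homotopy equivalent to a complex of free modules in degrees $\geq-e$. The regular local ring $(A_m)_{\mathfrak p}$ has local cohomology only in degree $h=n(m-1)-\dim Y$. Since $h-e=\nu(Y)$, the first assertion follows.

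Now let $H^i(\mathcal C_m)$ be the lowest nonzero cohomology, and let $\mathfrak p$ be one of its associated primes. The corresponding variety $Y$ lies in $X_m$, and it lies in $Z^m$ under the extra hypothesis. We have $H^i_{\mathfrak p}((\mathcal C_m)_{\mathfrak p})=H^0_{\mathfrak p}(H^i(\mathcal C_m)_{\mathfrak p})\neq0$. So $i\geq\nu(Y)$, and Lemma \ref{nu} applies.
\end{proof}

The module
$$
\mathcal N=L^{\otimes m}/(k_1+\dots+k_m)
$$
consists of the $m$-linear local functions modulo the free equations and total derivatives. We regard it as a coherent sheaf on $X_m$. Its fibres are dual to $\bigotimes_i\ker J_0(k_i)$.

\begin{corollary}\label{hartogs}
{\rm(a)} A local section of $\mathcal N$ is zero if its values vanish on a dense open subset of its domain.

{\rm(b)} Every section of $\mathcal N$ over $X_m\setminus Z^m$ extends uniquely to an element of $\mathcal N$.

Both statements remain true with $L\oplus R$ in place of $L$.
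\end{corollary}

\begin{proof}
By (A1) and (A3), a finite free resolution $\mathcal C$ of $L$, or of $L\oplus R$, satisfies (C). By Proposition \ref{van}, $\mathcal C_m$ resolves $\mathcal N$, and $\operatorname{depth}\mathcal N_{\mathfrak p}\geq\nu(Y)$. Thus every associated prime of $\mathcal N$ is a component of $X_m$. As $X_m$ is generically reduced, (a) follows. Along $X_m\cap Z^m$ the depth is at least two. So the local cohomology with this support vanishes in degrees $0$ and $1$, which is (b).
\end{proof}

\subsection{Proof of (ii)$\Rightarrow$(iv)}
Suppose that, after an equivalence,
$$
T=T^S+U+O(\phi^m)\,,
$$
with $U$ homogeneous of degree $m-1$. For $m=3$ this holds with $S=0$. We shall find a local functional $S_m$ of degree $m$, a column $\psi$ of local functions of degree $m-1$, and a local operator $\Lambda$ of degree $m-2$, such that
\begin{equation}\label{step}
U=V_0^\ast S_m'+J_0\psi+\Lambda J_0\phi\,.
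\end{equation}
Then $(1-\Lambda)T(\phi-\psi)=T^{S+S_m}+O(\phi^m)$, which is the inductive hypothesis for $m+1$. The successive equivalences converge degree by degree, and (iv) follows.

Let $\mathcal M=L^{\otimes(m-1)}$, with momenta $k_2,\dots,k_m$. Polarization identifies the complex local functions of degree $m-1$, modulo the free equations, with the symmetric elements of $\mathcal M$. Constant-coefficient operators act on $\mathcal M$ through $k_2+\dots+k_m=-k_1$. Put $\overline{\mathcal M}=\mathcal M/P\mathcal M$.

\emph{Step 1: consistency.} By (\ref{W}), $(J_0K-P)T^S=0$. Hence $(J_0K-P)T=(J_0K-P)U+O(\phi^m)$. With $F=KU$, consistency gives
\begin{equation}\label{cons}
J_0F=PU\quad\text{in }\mathcal M^{N'}\,.
\end{equation}

\emph{Step 2: division by $W$.} For $k\in X\setminus Z$ the sequence
\begin{equation}\label{seq}
\mathbb C^{N'}\xrightarrow{J_0^\ast(k)}\mathbb C^N\xrightarrow{W(k)}\mathbb C^N\xrightarrow{J_0(k)}\mathbb C^{N'}
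\end{equation}
is exact, by (A2) at $k$ and its transpose at $-k$. The ranks are locally constant. So over $X\setminus Z$ the sequence splits locally and remains exact with coefficients in any $R$-module.

Integration by parts in the first argument identifies $\mathcal N$ with $\overline{\mathcal M}{}^N/J_0^\ast\overline{\mathcal M}{}^{N'}$. Therefore, over the open set $k_1\notin Z$, the map $W:\mathcal N\to\overline{\mathcal M}{}^N$ is an isomorphism onto the kernel of $J_0$. By (\ref{cons}), there is a unique section $s_1$ of $\mathcal N$ over this set with $Ws_1=F$. It is symmetric in the arguments $2,\dots,m$. Since $W(k_1)^{\mathsf T}=W(-k_1)$, its values are
$$
s_1(W(k_1)\xi_1,e_2,\dots,e_m)=\xi_1\cdot F(e_2,\dots,e_m)\,.
$$

\emph{Step 3: gluing.} Let $s_i$ be the image of $s_1$ under the transposition $(1\,i)$. It is defined where $k_i\notin Z$. By Proposition \ref{crossing} and Corollary \ref{hartogs}(a), $s_1=s_2$ on their common domain. By symmetry the same holds for every pair. So the $s_i$ define a symmetric section over $X_m\setminus Z^m$. By Corollary \ref{hartogs}(b), it extends to a symmetric element $s\in\mathcal N$.

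Such an element is the polarization of a local functional $S_m$. Under the identification of Step 2 it is represented by $S_m'$. Thus $F-WS_m'\in\overline{\mathcal M}{}^N$ vanishes where $k_1\notin Z$. The module $\overline{\mathcal M}$ is a direct summand of the module $\mathcal N$ built from $L\oplus R$. By Corollary \ref{hartogs}(a), the difference vanishes everywhere. That is,
$$
F=WS_m'+P\psi\quad\text{in }\mathcal M^N\,,
$$
and $\psi$ can be taken symmetric.

\emph{Step 4: conclusion.} Apply $J_0$ and use (\ref{W}) and (\ref{cons}). This gives $P(U-V_0^\ast S_m'-J_0\psi)=0$ in $\mathcal M^{N'}$. By Lemma \ref{inj} we may cancel $P$. Taking real parts, we obtain (\ref{step}). \qed

\smallskip
In the Lorentz covariant case, (\ref{step}) is an equivariant linear equation with an invariant left-hand side. The unknowns lie in sums of finite-dimensional representations. By complete reducibility there is an invariant solution, so $S$ and the equivalence can be chosen invariant.

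\subsection{Uniqueness and integrability}\label{uniq}

\begin{proposition}
Any two anchors of $T$ with the same free limit are equivalent.
\end{proposition}

\begin{proof}
Let $V_r$, with $r\geq1$, be the lowest term of their difference. Modulo the free equations it is a matrix over $L^{\otimes r}[p]$, where $p$ is the symbol variable. Constant-coefficient operators act from the right through $p$ and from the left through $p+q$, where $q=k_1+\dots+k_r$. Both $P(p)$ and $P(p+q)$ are monic in $p_0$, so they act injectively.

Consistency gives $J_0V_r=V_r^\ast J_0^\ast$. With $b=KV_r^\ast$ we obtain
$$
P(p+q)V_r=bJ_0^\ast\,,\qquad P(p+q)V_rK^\ast=bP(p)\,.
$$
By Lemma \ref{inj} for $L^{\otimes r}\otimes R$, we have $V_rK^\ast=cP(p)$ for some $c$. Hence $b=P(p+q)c$ and $V_r=cJ_0^\ast$. Furthermore $J_0(c-c^\ast)J_0^\ast=0$, so $c=c^\ast$.

Represent $c$ by a real local operator $C=C^\ast$ of degree $r$. Subtracting $CJ^\ast$, together with an operator that is $\approx0$, removes $V_r$. Induction on $r$ completes the proof.
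\end{proof}

An anchor is integrable if it extends to a total BRST charge \cite{KazLS,Sh2}. Continue $J_0$ to a finite free resolution of $L$ by real operators $J_1,J_2,\dots$. Introduce ghosts $\eta_i$ of ghost number $-i-1$, and sources $\bar\phi$ and $\bar\eta_i$. Since $J_1V_0^\ast=0$ and $J_0V_0$ is symmetric, the functional
\begin{equation}\label{Om2}
\Omega^{(2)}=\int\Big(\bar\eta_0(J_0\phi+V_0^\ast\bar\phi)+\sum_{i\geq1}\bar\eta_iJ_i\eta_{i-1}\Big)d^nx
\end{equation}
satisfies $\{\Omega^{(2)},\Omega^{(2)}\}=0$. The canonical shift $\bar\phi\mapsto\bar\phi+S'$ turns it into a total BRST charge for $T^S$ with the anchor $V_0$.

\section{Quantization from the normal form}

It remains to prove (iv)$\Rightarrow$(i), with the additional properties listed in Theorem \ref{main}. We may assume that $T=T^S$.

\subsection{Interacting fields}
Write $1/P=\sum_jc_j/(\Box+\mu_j^2)$. For each mass take two multiplets of Klein--Gordon fields, $\alpha_j$ with values in $\mathbb R^N$ and $\beta_j$ with values in the dual space. Let $\chi$ denote all these fields. In the notation of Appendix A, let $\gamma_j$ be the natural pairing of $\alpha_j$ with $\beta_j$. Put
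$$
\phi=\Pi\chi=\sum_j\Big(\alpha_j+\frac{c_j}2\,W\beta_j\Big)\,.
$$
Since $W=W^\ast$, we have $\Pi\mathcal G^\pm\Pi^\ast=WG^\pm$. Likewise, $\phi$ has the two-point function $\omega=W\sum_jc_j\omega_j$. This is the free two-point function mentioned in Theorem \ref{main}.

The functionals of $\phi$ form a subalgebra of $\mathcal F$, whose product is given by contractions with $\omega$. By (\ref{W}), $\omega$ is a superposition of plane-wave solutions of $J_0\phi=0$ in either argument. Hence the functionals that vanish on all smooth solutions of this equation form a two-sided ideal. Let $\mathcal W$ be the quotient. It has no $\hbar$-torsion and is commutative modulo $\hbar$, with Poisson bivector $\pi_0$. The auxiliary fields no longer appear in it. If $\omega$ is positive, normal ordering represents $\mathcal W$ by formal series of operators on the Fock space of $\omega$.

Let $g$ be a real test function and $S_g=\int g\mathcal L\,d^nx$. For an observable $B$, let $B_g$ be the interacting field of Theorem \ref{EG} for $B\circ\Pi$, with the interaction $S_g\circ\Pi$. By (E2) it is a functional of $\phi$, so it defines an element of $\mathcal W$. Applying $\Pi$ to (E3), we find $\phi_g=\phi-WG^+(S_g')_g$. Then (\ref{W}) gives
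\begin{equation}\label{qeom}
J_0\phi_g+V_0^\ast(S_g')_g=J_0\phi=0\quad\text{in }\mathcal W\,.
\end{equation}

By (E4), the classical limit of $B_g$ is $B\circ r$, where $r(u)=u-WG^+S_g'(r(u))$. The derivative of $r$ is $r'=(1+WG^+S_g'')^{-1}$. Use the identity
$$
\pi_0=(1+WG^+S_g'')WG^--WG^+(1+S_g''WG^-)\,.
$$
Together with (\ref{ES}), it shows that $r'\pi_0r'^\ast$ is the Peierls bracket of $S_g$. Thus the classical limit of any expression built from the $B_g$ by products and by the operation $[\,\cdot\,,\cdot\,]/i\hbar$ is the same expression in the $B$ and their Peierls brackets, evaluated at $r(u)$.

\subsection{Removing the cutoff}
Let $\mathcal O$ be an open double cone, and take $g=1$ near its closure. Let $\mathcal A(\mathcal O)$ be the smallest unital $\mathbb C[\hbar]$-subalgebra of $\mathcal W$ that is closed under $[\,\cdot\,,\cdot\,]/i\hbar$ and contains all $B_g$ with $B$ supported in $\mathcal O$. By (E5), for another cutoff $\tilde g$ the assignment $B_g\mapsto B_{\tilde g}$ extends to an isomorphism, necessarily unique. So these algebras form an inductive system with injective maps. Let $\mathcal A$ be its limit and $\hat B$ the class of $B_g$.

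Hermiticity, translation covariance and (Q2) follow from (E1). So does Lorentz covariance, when $W$ and $\mathcal L$ are covariant. Equation (\ref{qeom}) says that $T^S=0$ holds exactly, which gives (Q1).

To check (Q3), let $\phi$ be a solution of $T^S=0$. Let $Gf$ denote the solution of $Pv=f$ with zero Cauchy data on the hyperplane through the waist of $\mathcal O$. The restriction of $Gf$ to $\mathcal O$ depends only on that of $f$. The map
$$
\lambda_g(\varphi)=\varphi+WG\,S_g'(\varphi)
$$
is a bijection on fields with values in $\mathfrak n^N$, both on $M$ and on $\mathcal O$. It is also defined for $g\equiv1$. By (\ref{W}),
$$
J_0\lambda_g(\varphi)=J_0\varphi+V_0^\ast S_g'(\varphi)\,.
$$
Therefore $\varphi=\lambda_g^{-1}\lambda_1(\phi)$ solves $J_0\varphi+V_0^\ast S_g'(\varphi)=0$ and equals $\phi$ on $\mathcal O$. The field $u=\varphi+WG^+S_g'(\varphi)$ satisfies $J_0u=0$ and $r(u)=\varphi$.

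Evaluation at $u$ and $\hbar=0$ is a homomorphism $\mathcal A(\mathcal O)\to\mathfrak a$. Its values are polynomials in iterated Peierls brackets, at $\varphi$, of observables supported in $\mathcal O$. Since $\mathcal O$ is causally convex, the Neumann series for these brackets involve $g$ and $\varphi$ only inside $\mathcal O$. The values are thus those computed from $\phi$ and $\pi^S$. They do not depend on any choice, so the homomorphisms combine to give $\mathrm{ev}_\phi$ on $\mathcal A$. This proves (Q3) with $\pi=\pi^S$, and completes the proof of Theorem \ref{main}. \qed

\subsection{Example: scalar fields}
Let $T^a=(\Box+\mu_a^2)\phi^a+O(\phi^2)$ and $V_0=1$. Then (\ref{NF}) is an Euler--Lagrange system. So a system of Klein--Gordon fields has a local quantization with the canonical free commutator if and only if it is equivalent to a variational one. This is a field-theoretic analogue of \cite{HS}.

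Other free commutators give more. The Westervelt equation $\Box\phi=\partial_t^2(\phi^2)$ has the form (\ref{NF}), with $V_0=-\partial_t^2$ and $\mathcal L=\phi^3/3$. The pair is admissible, with $Z=X\cap\{k_0=0\}$, and $\omega$ is positive. So this equation has a local quantization on a Fock space. It is not equivalent to a variational equation, since its vertex violates (\ref{cr}) for $W=1$.

By contrast, $\Box\phi=(\partial_t\phi)^2$ has no local quantization with any nonzero free commutator. Here $f(p)=-2p_0q_0$, and (\ref{cr}) at $p=0$ gives $q_0^2W(q)=0$ for all null $q\neq0$. Hence $W$ vanishes on $X$ and $\pi_0=0$.

\subsection{Example: arbitrary spin in four dimensions}
A covariant massive field is admissible as soon as all its polarizations are quantized. A massless field of integer helicity $\pm s$, $s\geq1$, is described by the equations $\partial^{A\dot A}\phi_{AB\cdots}=0$ for a symmetric spinor of rank $2s$, together with their conjugates. An anchor for them was found in \cite{KLS2}.

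Write a null momentum as $k=\lambda\tilde\lambda$. The polarizations are spanned by $\lambda^{\otimes2s}$ and $\tilde\lambda^{\otimes2s}$. For the standard commutator, $W$ is proportional to $k^{\otimes2s}$ and has exactly this image. The module $L$ is the direct summand of $\mathbb C[\lambda,\tilde\lambda]$ on which the degrees in $\lambda$ and $\tilde\lambda$ differ by $\pm2s$. The sequence $\lambda_1\tilde\lambda_1,\lambda_2\tilde\lambda_2$ is regular on it, so its projective dimension is at most $2=\ell$. Thus Theorem \ref{main} applies to any finite collection of scalars, massive fields and such field strengths in four dimensions.

\subsection{Example: chiral forms}
Let $n=4j+2\geq6$ and let $H$ be a self-dual form of degree $n/2$. The free equation is $dH=0$, and $V_0\xi$ is the self-dual part of $d\xi$, cf.~\cite{KLS1}. For null $k\neq0$, both $\ker J_0(k)$ and $\operatorname{im}W(k)$ consist of the self-dual forms $k\wedge h$ with $h$ transverse.

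The remaining de Rham differentials continue $J_0$ to a resolution of length $n/2\leq\ell$. Exactness follows from that of the Koszul complex, because a polynomial form of definite chirality annihilated by $k\wedge$ is annihilated by $k^2$, and so is zero. The pair is therefore admissible.

By Theorem \ref{main}, the quantizable consistent interactions of any number of chiral forms are, up to equivalence, exactly
$$
d\Big(H^a+\frac{\delta S}{\delta H^a}\Big)=0\,,
$$
where $\delta S/\delta H^a$ is regarded as an anti-self-dual form. Such equations are known from \cite{Sen,EM}. We obtain that they are the only possibilities, and that for invariant $S$ they have a Poincar\'e covariant quantization to all orders. In particular the corrected field strengths are always closed. This complements the no-go theorem of \cite{BHS}, which allows potentials but assumes an action.

\begin{rem}
Condition (A3) cannot be omitted from the normal form. For $n=5$ consider $dF=0$, $d{\ast}F=F\wedge F$, with $F$ a two-form. Here the projective dimension is $3=\ell+1$. The system is consistent, and the Maxwell--Chern--Simons action for the potential gives it a homogeneous first-order anchor. But (\ref{step}) has no solution for $m=3$, since its right-hand side vanishes on constant $F$.

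Some bound on the dimension is also needed. For two-dimensional chiral bosons, the abelian and non-abelian current algebras of \cite{Sh2} come from inequivalent anchors with the same equations and the same free limit.
\end{rem}

\section{Gauge systems}

A gauge system with a Lagrange structure is described by a total BRST charge \cite{KazLS,Sh2}. This is an odd local functional $\Omega$ of ghost number one, depending on fields $\Phi$ and conjugate sources $\bar\Phi$, such that
$$
\{\Omega,\Omega\}=0\,,\qquad\Omega|_{\bar\Phi=0}=0\,.
$$
Its expansion in the sources defines an $S_\infty$-algebra, in general with field-dependent brackets of all orders. Such structures are also studied as degenerate field theories in \cite{BY}.

We take finitely many fields of either statistics. We assume that $\Omega=\sum_{m\geq2}\Omega^{(m)}$ is translation invariant, with $\Omega^{(m)}$ of total degree $m$ in $\Phi$ and $\bar\Phi$. The differential $\{\Omega^{(2)},\cdot\,\}$ makes the complex linear local functions into a complex $\mathcal C$ of free $A$-modules, graded by ghost number. Call $\Omega^{(2)}$ \emph{admissible} if $\mathcal C$ satisfies (C) and $\mathcal C(k)$ is exact outside a set $Z$ of the kind described in (A2).

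Every free Lagrangian gauge theory with its canonical anchor is admissible, since $\mathcal C$ is then the cone of an isomorphism. The charge (\ref{Om2}) of an admissible pair is admissible too. Indeed, its sources span a subcomplex in non-negative degrees, dual to the resolution of $L$, and the quotient is the resolution itself. This gives (C). Near $X\setminus Z$, the only cohomology of the quotient is $L$. That of the subcomplex is $\operatorname{Ext}^1_A(L,A)=\operatorname{Hom}_R(L,R)$, with $k$ replaced by $-k$. The connecting map is given by $W$, and it is bijective by (\ref{seq}).

Direct sums of these two kinds are admissible. An example is the free limit of type IIB supergravity, with the five-form described by its field strength.

\begin{thm}\label{gauge}
Let $n\geq4$ and let $\Omega^{(2)}$ be admissible. Then a formal local canonical transformation, tangent to the identity and preserving $\bar\Phi=0$, takes $\Omega$ to
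$$
\Omega^S=\Omega^{(2)}\Big(\Phi,\bar\Phi+\frac{\delta S}{\delta\Phi}\Big)\,.
$$
Here $S(\Phi)=O(\Phi^3)$ is a local functional of ghost number zero that satisfies the master equation $\Omega^{(2)}(\Phi,\delta S/\delta\Phi)=0$. In particular, the antibracket becomes that of the free theory and all higher brackets vanish.
\end{thm}

\begin{proof}
The complex local functionals of degree $m$ are the coinvariants of the symmetric group in $\mathcal C_m$. By Proposition \ref{van}, for $m\geq3$ they have no cohomology in ghost number one. The same then holds for real functionals.

For any even $S(\Phi)$ we have $\Omega^S=e^{\{S,\cdot\}}\Omega^{(2)}$, so $\{\Omega^S,\Omega^S\}=0$. Suppose that $\Omega=\Omega^S+\Theta+\cdots$, where $\Theta$ has degree $m\geq3$ and the dots stand for higher degrees. Comparing the two master equations gives $\{\Omega^{(2)},\Theta\}=0$. Hence $\Theta=\{\Gamma,\Omega^{(2)}\}$ for an even $\Gamma$ of degree $m$ and ghost number zero.

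Write $\Gamma=S_m(\Phi)+\Gamma_+$, where $\Gamma_+$ vanishes at $\bar\Phi=0$. The flow of $\Gamma_+$ preserves $\bar\Phi=0$, and
$$
e^{-\{\Gamma_+,\cdot\}}\Omega=\Omega^{S+S_m}+(\text{terms of degree}>m)\,.
$$
Starting from $S=0$ and iterating, we arrive at $\Omega^S$. Each step preserves the vanishing of the charge at $\bar\Phi=0$. For $\Omega^S$ this vanishing is the master equation for $S$.
\end{proof}

\appendix
\section{Causal perturbation theory}

Let $\chi=(\chi_j)$ be a finite collection of real Klein--Gordon multiplets with masses $\mu_j$. Let $\gamma_j$ be invertible real symmetric matrices, not necessarily positive. Denote by $G_j^\pm$ the Green functions of $\Box+\mu_j^2$ and by $\omega_j$ the scalar Wightman function, so that
$$
\omega_j(x)-\omega_j(-x)=i(G_j^--G_j^+)(x)\,.
$$
Put $\mathcal G^\pm=\bigoplus_j\gamma_jG_j^\pm$.

Consider polynomial functionals of $\chi$ with compactly supported distributional kernels. The wave front set of a kernel must contain no tuple of covectors lying all in the closed forward cone, or all in the closed backward cone. Wick contraction with $\hbar\bigoplus_j\gamma_j\omega_j$ defines an associative product on these functionals, with coefficients in $\mathbb C[\hbar]$. Give $\chi$ weight one and $\hbar$ weight two. The product respects the weight, and $\mathcal F$ denotes the completion with respect to it.

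\begin{thm}[\cite{EG,BF,DF}]\label{EG}
To any observables $B$ and $I=O(\chi^3)$ of the field $\chi$ one can assign an interacting field $B_I\in\mathcal F$, linear in $B$, with the following properties.
\begin{itemize}
\item[(E1)] $B_I$ is hermitian and depends on $(B,I)$ in a Poincar\'e covariant way. If $B$ and $C$ have spacelike separated supports, then $[B_I,C_I]=0$.
\item[(E2)] $B_I$ has a causal Wick expansion. In particular, it depends on $\chi$ only through the densities of $B$ and $I$ and their partial derivatives with respect to the jet variables.
\item[(E3)] $\chi_I=\chi-\mathcal G^+(I')_I$.
\item[(E4)] $B_I|_{\hbar=0}=B\circ r$, where $r(\chi)=\chi-\mathcal G^+I'(r(\chi))$.
\item[(E5)] Suppose that $I$ and $\tilde I$ agree near the closure of a double cone. Then there is a formal unitary $\mathcal U$ with $B_{\tilde I}=\mathcal UB_I\,\mathcal U^{-1}$ for all $B$ supported in that double cone. The series $\mathcal U-1$ has positive weight and may contain negative powers of $\hbar$. It has a Wick expansion in the densities of $I$ and $\tilde I$.
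\end{itemize}
\end{thm}

Properties (E1)--(E4) are stated in \cite[Sec.~2]{DF} and established in Sec.~3 of that paper, with derivative couplings allowed and without any assumption of power-counting renormalizability. Property (E5) is the algebraic adiabatic limit of \cite{BF}, see also \cite[Sec.~5]{DF}. The notation of \cite{DF} is that of one scalar field. The construction concerns only the numerical distributions attached to graphs and is the same for multiplets, including those in finite-dimensional Lorentz representations preserving $\gamma_j$; see \cite{Du}. Since $I$ is at least cubic, only finitely many orders of perturbation theory contribute to each weight.

\end{document}
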